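\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\oo}{{\omega_1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\SEQ}{\operatorname{SEQ}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Wide scattered spaces without morasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Soukup's theorem that, consistently with an
arbitrarily large continuum, all $\omega_2$-sequences of infinite
cardinals bounded by $2^\omega$ are cardinal sequences of locally compact
scattered spaces. The proof uses one forcing with finite conditions and
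needs neither a morass nor a $\Delta$-function.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{LCS space} is a locally compact scattered Hausdorff space. The
Cantor--Bendixson level $I_\alpha(Z)$ of such a space $Z$ consists of the
isolated points of $Z\setm\bigcup_{\beta<\alpha}I_\beta(Z)$. Listing the
sizes of the levels that precede the first finite one, we get the
\emph{cardinal sequence} $\SEQ(Z)$.

Baumgartner and Shelah \cite{BS} forced an LCS space whose cardinal
sequence has length $\omega_2$ and constant value $\omega$. Bagaria
\cite{Bag} allowed the values $\omega$ and $\oo$, and Mart\'\i nez and
Soukup \cite{MS1} added the value $\omega_2$. The bound on the values was
then removed.

\begin{theorem}[Soukup, \cite{So}]\label{tm:soukup}
Assume GCH, and let $\lambda\ge\omega_2$ be regular. There is a cardinal
preserving generic extension in which $2^\omega=\lambda$ and each
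$\omega_2$-sequence of infinite cardinals $\le\lambda$ equals $\SEQ(Z)$ for
some LCS space $Z$.
\end{theorem}

The proof in \cite{So} forces three times. It adds a strengthened form of
Koszmider's semimorass \cite{Ko1}, then a
$\Delta(\omega_2\times\lambda)$-function, and then the space. The later
extension to longer sequences in \cite{MS2} relies on the same
$\Delta(\omega_2\times\lambda)$-function. For the constant sequence
$\omega$, Veli\v{c}kovi\'c and Venturi \cite{VV} gave a one-step proof
based on Neeman's side conditions of two types \cite{Ne}.

Here we obtain the whole of Theorem \ref{tm:soukup} in one step, from a
weaker hypothesis.

\begin{theorem}\label{tm:main}
Let $\lambda\ge\omega_2$ be a cardinal with $\lambda^\omega=\lambda$. There
is a proper $\omega_2$-c.c.\ poset which forces that $2^\omega=\lambda$ and
that each $\omega_2$-sequence of infinite cardinals $\le\lambda$ equals
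$\SEQ(Z)$ for some LCS space $Z$.
\end{theorem}

Such a poset preserves cardinals, and under GCH every regular
$\lambda\ge\omega_2$ satisfies $\lambda^\omega=\lambda$. So Theorem
\ref{tm:soukup} follows. The argument has three parts.
\begin{enumerate}[(I)]
\item We describe the side conditions. They are finite families of
countable sets, related to each other only by an inequality on order
types (Definition \ref{df:side} and Lemma \ref{lm:avoid}).
\item With these we force a partial order on $\lambda$ (Theorem
\ref{tm:order}). One amalgamation lemma yields both properness and the
chain condition.
\item We read off all the required spaces from this order (Proposition
\ref{pr:space}).
\end{enumerate}

The passage from a graded order to a space, and the way two finite orders
are amalgamated, go back to \cite{BS} (see also \cite{Bag}). The idea of a
thin \emph{stem} carrying wide levels is from \cite{So}. Models as side
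conditions are due to Todorcevic \cite{To}. Our requirement (P2), and the
division of a side condition into a low and a high part, are adapted from
the second forcing of \cite{So}, which follows Koszmider \cite{Ko1,Ko2}.
The separation requirement in Definition \ref{df:side} is reminiscent of
Baumgartner's finite conditions for adding a club \cite{Ba}.

The simplification comes from Lemma \ref{lm:avoid}. It shows that a bound
on order types can do the work of the isomorphisms between countable sets
that are provided by a morass or by a matrix of models \cite{KT}. Beyond
basic facts on proper forcing, elementary submodels, $\Delta$-systems and
ordinals, the proof is self-contained.

\section{Side conditions}

Fix a cardinal $\lambda\ge\omega_2$. Partition $\lambda$ into sets
$T_\alpha$ ($\alpha<\omega_2$) of size $\lambda$, and write $\pi(x)=\alpha$
for $x\in T_\alpha$. Choose countably infinite sets
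$S_\alpha\subseteq T_\alpha$. Their union $S$ is the \emph{stem}. Put
\[
x\lhd y\quad\text{iff}\quad x\in S\text{ and }\pi(x)<\pi(y).
\]
This is a strict partial order on $\lambda$ in which every point has at
most $\oo$ predecessors. So we can fix surjections
\[
e_y:\oo\to\{x:x\lhd y\}\cup\{y\}\qquad(y\in\lambda).
\]
The order type of a set $X$ of ordinals is denoted by $\tp(X)$.

\begin{definition}\label{df:side}
A countable set $X\subseteq\lambda$ is \emph{suitable} if
$\delta_X=X\cap\oo$ is an ordinal and $e_y[\delta_X]\subseteq X$ for all
$y\in X$. A finite family $\mc X$ of suitable sets is \emph{separated} if
\[
\delta_X<\delta_Y\ \text{ implies }\ \tp(X)<\delta_Y
\qquad\text{for all }X,Y\in\mc X.
\]
The \emph{pattern} of $\mc X$ is
$\pat(\mc X)=\{\seq{\delta_X,\tp(X)}:X\in\mc X\}$.
\end{definition}

The pattern is a finite subset of $\oo\times\oo$, and it determines whether
$\mc X$ is separated. Note also that $\delta_X\le\tp(X)$.

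By a \emph{model} we mean a countable $M\prec H(\theta)$ containing the
objects fixed above, where $\theta$ is a large regular cardinal. For every
model $M$ the set $M\cap\lambda$ is suitable. The next two lemmas deal with
the sets that are high, respectively low, relative to $M$.

\begin{lemma}\label{lm:high}
Let $M$ be a model and $X$ a suitable set with $\delta_X\ge M\cap\oo$. If
$y\in X\cap M$, $z\in M$ and $z\lhd y$, then $z\in X$.
\end{lemma}

\begin{proof}
By elementarity $z=e_y(\xi)$ for some $\xi\in M\cap\oo\subseteq\delta_X$.
\end{proof}

\begin{lemma}\label{lm:avoid}
Let $M$ be a model, $\delta=M\cap\oo$, and let $\mc L$ be a finite family
of subsets of $\lambda$, each of order type $<\delta$. Suppose that
$\mc E\in M$ is a family of finite subsets of $\lambda$ and that some member
of $\mc E$ is disjoint from $M$. Then some member of $\mc E\cap M$ is
disjoint from $\bigcup\mc L$.
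\end{lemma}

\begin{proof}
We may assume $\emptyset\notin\mc E$. A countable set that belongs to $M$
is a subset of $M$, so it is disjoint from some member of $\mc E$. By
elementarity the same is true of every countable subset of $\lambda$. Hence
$\mc E$ contains pairwise disjoint sets $b_\xi$ ($\xi<\oo$), which we can
take to be of the same size $n$. Let $b_\xi(k)$ be the $k$th element of
$b_\xi$. A one-to-one $\oo$-sequence of ordinals has an increasing
subsequence of length $\oo$. So, after thinning out $n$ times, the map
$\xi\mapsto b_\xi(k)$ is strictly increasing for each $k<n$. By elementarity
there is such a sequence $\seq{b_\xi:\xi<\oo}$ in $M$.

For $X\in\mc L$ and $k<n$, the set $\{\xi<\delta:b_\xi(k)\in X\}$ has order
type at most $\tp(X)<\delta$. Since $\delta$ is closed under ordinal
addition, it is indecomposable, and so it is not a finite union of sets of
smaller order type. Pick $\xi<\delta$ outside all these sets. Then
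$b_\xi\in\mc E\cap M$ is disjoint from $\bigcup\mc L$.
\end{proof}

\section{A graded order with a stem}

For a partial order $\preceq$ on $\lambda$ write $U(x)=\{z:z\preceq x\}$.

\begin{theorem}\label{tm:order}
There is a proper $\omega_2$-c.c.\ poset $P$ of size at most
$\lambda^\omega$ which adds a partial order $\preceq$ on $\lambda$ with the
following properties.
\begin{enumerate}[\upshape(T1)]
\item If $x\prec y$, then $x\lhd y$.
\item For all $x,y\in\lambda$, the set $U(x)\cap U(y)$ is a union of
finitely many sets of the form $U(t)$.
\item If $x\in\lambda$, $\alpha<\pi(x)$ and $F\subseteq\lambda$ is finite,
then there is $z\in S_\alpha$ such that, for all $y\in F$, we have
$z\preceq y$ iff $x\preceq y$.
\end{enumerate}
\end{theorem}

The proof takes up this section. For finite partial orders $B$ and $A$,
write $B\sqsubseteq A$ if $B$ is a subset of $A$ with the induced order and
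\begin{center}
every $z\in A$ that has an upper bound in $B$ has a least upper bound in $B$.
\end{center}
Thus the set $\{y\in B:z\preceq y\}$ must be empty or have a least element.
This is automatic for $z\in B$, so $B\sqsubseteq A$ whenever $B$ is
downward closed in $A$. The relation $\sqsubseteq$ is transitive: if
$C\sqsubseteq B\sqsubseteq A$ and $z'$ is the least upper bound of $z$ in
$B$, then $z$ and $z'$ have the same upper bounds in $C$.

\begin{definition}\label{df:P}
A condition of $P$ is a pair $p=\seq{A_p,\mc X_p}$, where $A_p$ is a finite
subset of $\lambda$ equipped with a partial order $\preceq_p$, and
$\mc X_p$ is a finite separated family of suitable sets, such that
\begin{enumerate}[(P1)]
\item $x\prec_p y$ implies $x\lhd y$;
\item $A_p\cap X\sqsubseteq A_p$ for every $X\in\mc X_p$.
\end{enumerate}
We let $q\le p$ iff $A_p\sqsubseteq A_q$ and $\mc X_p\subseteq\mc X_q$.
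\end{definition}

Clearly $|P|\le\lambda^\omega$.

\begin{lemma}\label{lm:amalg}
Let $p,q\in P$ and $R=A_p\cap A_q$. Suppose that
\begin{enumerate}[\upshape(a)]
\item $\preceq_p$ and $\preceq_q$ agree on $R$, and $R\sqsubseteq A_p$,
$R\sqsubseteq A_q$;
\item $\mc X_p\cup\mc X_q$ is separated;
\item if $X\in\mc X_q$, $y\in X\cap(A_p\setm R)$ and $z\prec_p y$, then
$z\in X$; and the same holds with $p$ and $q$ interchanged.
\end{enumerate}
Then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
Equip $A=A_p\cup A_q$ with the transitive closure $\preceq$ of
${\preceq_p}\cup{\preceq_q}$. Since $\lhd$ is a strict partial order,
$\preceq$ is a partial order satisfying (P1). We show that
$\seq{A,\mc X_p\cup\mc X_q}$ is a common extension of $p$ and $q$.

In a shortest chain of $\prec_p$- and $\prec_q$-steps from one point to
another, consecutive steps never belong to the same order. So the inner
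points of the chain lie in $R$. A step with both ends in $R$ belongs to
both orders, so it can occur only as the sole step. Hence the chain has at
most two steps, $\preceq$ induces the given orders on $A_p$ and $A_q$, and
for $z\in A_q\setm R$ and $y\in A_p$ we have
\begin{equation}\label{eq:mixed}
z\preceq y\quad\text{iff}\quad
z\preceq_q w\preceq_p y\text{ for some }w\in R.
\end{equation}
By \eqref{eq:mixed}, if $z\in A_q\setm R$ has an upper bound in $A_p$, then
it has one in $R$, and its least upper bound in $R$ is also least in $A_p$.
Thus $A_p\sqsubseteq A$, and by symmetry $A_q\sqsubseteq A$.

It remains to verify (P2). By symmetry we consider only $X\in\mc X_q$. Let
$z\in A\setm X$. We claim that for every upper bound $y\in A\cap X$ of $z$
there is $w\in A_q\cap X$ with $z\preceq w\preceq y$. If $y\in A_q$, take
$w=y$. Otherwise $y\in X\cap(A_p\setm R)$, and $z\notin A_p$ by (c). Then
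\eqref{eq:mixed} gives $w\in R$ with $z\preceq w\prec_p y$, and $w\in X$ by
(c). This proves the claim.

Now $A_q\cap X\sqsubseteq A_q\sqsubseteq A$. So if $z$ has an upper bound in
$A\cap X$, then it has a least one in $A_q\cap X$, and by the claim this is
also least in $A\cap X$.
\end{proof}

\begin{lemma}\label{lm:cc}
$P$ is $\omega_2$-c.c.
\end{lemma}

\begin{proof}
Let $p_\nu=\seq{A_\nu,\mc X_\nu}\in P$ for $\nu<\omega_2$. We may assume
that the sets $A_\nu$ form a $\Delta$-system with root $R$, that their
orders agree on $R$, and that all $\mc X_\nu$ have the same pattern. The
sets $B_\nu=A_\nu\setm R$ are pairwise disjoint, and at most $\oo$ points
are $\lhd$-below an element of $R$. After discarding at most $\oo$
conditions, no $B_\nu$ contains such a point. Then $R$ is downward closed in
each $A_\nu$. So any two of our conditions satisfy (a) and (b) of Lemma
\ref{lm:amalg}.

Each countable set $\bigcup\mc X_\nu$ meets only countably many $B_\mu$.
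Hence there is $\mu\in\omega_2\setm\oo$ such that $B_\mu$ misses
$\bigcup\mc X_\nu$ for all $\nu<\oo$. Next choose $\nu<\oo$ such that
$B_\nu$ misses $\bigcup\mc X_\mu$. For $p_\nu$ and $p_\mu$ clause (c) holds
vacuously, so they are compatible.
\end{proof}

\begin{lemma}\label{lm:proper}
$P$ is proper.
\end{lemma}

\begin{proof}
Let $M$ be a model with $P\in M$, let $\delta=M\cap\oo$, and let
$p\in P\cap M$. Then $A_p\subseteq M$, and $\tp(X)<\delta$ for all
$X\in\mc X_p$. Therefore
\[
p'=\seq{A_p,\mc X_p\cup\{M\cap\lambda\}}
\]
is a condition extending $p$. We show that $p'$ is $(M,P)$-generic. Given a
dense set $D\in M$ and $q\le p'$, we must find $s\in D\cap M$ compatible
with $q$. By extending $q$ we may assume that $q\in D$.

Let $R=A_q\cap M$, ordered by $\preceq_q$, and let
$\mc L=\{X\in\mc X_q:\delta_X<\delta\}$. Since $M\cap\lambda\in\mc X_q$, we
have $R\sqsubseteq A_q$ by (P2), and $\tp(X)<\delta$ for $X\in\mc L$ because
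$\mc X_q$ is separated. The finite order $R$ and the finite set
$\pat(\mc L)$ belong to $M$, and hence so does
\[
E=\{s\in D: R\sqsubseteq A_s\text{ and }\pat(\mc L)\subseteq\pat(\mc X_s)\}.
\]
Moreover $q\in E$, and $A_q\setm R$ is disjoint from $M$. Apply Lemma
\ref{lm:avoid} to the family $\{A_s\setm R:s\in E\}$. By elementarity we
obtain $s\in E\cap M$ with
\begin{equation}\label{eq:miss}
(A_s\setm R)\cap\bigcup\mc L=\emptyset.
\end{equation}
We check the hypotheses of Lemma \ref{lm:amalg} for $s$ and $q$.

(a) As $A_s\subseteq M$, we have $A_s\cap A_q=R$. We already know that
$R\sqsubseteq A_s$ and $R\sqsubseteq A_q$.

(b) Let $X\in\mc X_s$ and $Y\in\mc X_q$. If $Y\in\mc L$, then
$\pat(\{X,Y\})\subseteq\pat(\mc X_s)$, so $\{X,Y\}$ is separated. If
$Y\notin\mc L$, then $\delta_X\le\tp(X)<\delta\le\delta_Y$ because
$X\in M$, and again $\{X,Y\}$ is separated.

(c) A set $X\in\mc X_s$ is contained in $M$, so it misses $A_q\setm R$. A
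set $X\in\mc L$ misses $A_s\setm R$ by \eqref{eq:miss}. Finally, if
$X\in\mc X_q\setm\mc L$, $y\in X\cap A_s$ and $z\prec_s y$, then $z\in X$ by
Lemma \ref{lm:high}.
\end{proof}

\begin{lemma}\label{lm:dense}
Let $p\in P$.
\begin{enumerate}[\upshape(1)]
\item For every $z\in\lambda$ there is $q\le p$ with $z\in A_q$.
\item If $x\in A_p$ and $\alpha<\pi(x)$, then there are $q\le p$ and
$z\in S_\alpha\cap A_q$ such that, for all $y\in A_p$, we have
$z\preceq_q y$ iff $x\preceq_p y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep $\mc X_p$ and add one new minimal point $z$ to $A_p$. In (1), where we
may assume $z\notin A_p$, put $z$ below no old point. In (2), pick
$z\in S_\alpha\setm A_p$ and put it below exactly those $y$ with
$x\preceq_p y$. Then (P1) holds and $A_p\sqsubseteq A_q$. As for (P2), let
$X\in\mc X_p$. The old points have gained no upper bounds. If $z\notin X$,
then $z$ has no upper bounds in $X$ in case (1), and the same ones as $x$ in
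case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:order}]
Let $G\subseteq P$ be generic, and let $\preceq$ be the union of the orders
$\preceq_p$ for $p\in G$. By Lemma \ref{lm:dense}(1) this is a partial order
on $\lambda$, and it induces $\preceq_p$ on $A_p$ for each $p\in G$.
Property (T1) follows from (P1), and (T3) follows from Lemma \ref{lm:dense}
by genericity.

For (T2), fix $p\in G$ with $x,y\in A_p$. Given $z\preceq x,y$, choose
$q\in G$ with $q\le p$ and $z\in A_q$. Since $A_p\sqsubseteq A_q$, the point
$z$ has a least upper bound $t$ in $A_p$, and $t\preceq x,y$. Thus
\[
U(x)\cap U(y)=\bigcup\{U(t):t\in A_p\text{ and }t\preceq x,y\}.
\]
Together with Lemmas \ref{lm:cc} and \ref{lm:proper}, this proves the
theorem.
\end{proof}

\section{The spaces}

Suppose that $\preceq$ satisfies (T1)--(T3) and that
$S\subseteq Z\subseteq\lambda$. By (T1), $U(x)\subseteq Z$ for all $x\in Z$.
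Give $Z$ the topology generated by the sets $U(x)$ and $Z\setm U(x)$ for
$x\in Z$.

\begin{proposition}\label{pr:space}
$Z$ is an LCS space, and $I_\alpha(Z)=Z\cap T_\alpha$ for all
$\alpha<\omega_2$.
\end{proposition}

\begin{proof}
The clopen sets $U(x)$ separate points because $\preceq$ is antisymmetric.
So $Z$ is Hausdorff.

To see that $U(x)$ is compact, let $\mc U$ be an ultrafilter on $Z$
containing it. Among the points $y\in Z$ with $U(y)\in\mc U$ choose one with
$\pi(y)$ minimal. Let $w\in Z$. If $y\in U(w)$, then $U(y)\subseteq U(w)$,
so $U(w)\in\mc U$. If $y\notin U(w)$, then by (T2) the set $U(y)\cap U(w)$
is a finite union of sets $U(t)$ with $t\prec y$. By minimality none of
these is in $\mc U$, so $U(w)\notin\mc U$. Hence $\mc U$ converges to $y$,
and $y\in U(x)$.

We compute the levels by induction on $\alpha$. Once the earlier levels are
removed, the subspace $Z'=\{x\in Z:\pi(x)\ge\alpha\}$ remains. If $x\in Z'$
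and $\pi(x)=\alpha$, then $U(x)\cap Z'=\{x\}$ by (T1). If $\pi(x)>\alpha$,
then every neighborhood of $x$ meets $S_\alpha\subseteq Z'\setm\{x\}$ by
(T3). So $I_\alpha(Z)=Z\cap T_\alpha$. These levels exhaust $Z$, so $Z$ is
scattered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $G$ be generic for the poset $P$ of Theorem \ref{tm:order}. All
cardinals are preserved. In $V[G]$, let $\seq{s_\alpha:\alpha<\omega_2}$ be
any sequence of infinite cardinals $\le\lambda$. Choose sets $Z_\alpha$ of
size $s_\alpha$ with $S_\alpha\subseteq Z_\alpha\subseteq T_\alpha$. By
Proposition \ref{pr:space}, $Z=\bigcup_{\alpha<\omega_2}Z_\alpha$ is an LCS
space with $\SEQ(Z)=\seq{s_\alpha:\alpha<\omega_2}$.

If we take $s_0=\omega$ and $s_1=\lambda$, then the $\lambda$ distinct
clopen sets $U(x)$, $x\in Z$, have distinct traces on the countable dense
set $I_0(Z)$. Hence $2^\omega\ge\lambda$ in $V[G]$.

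For the reverse inequality, let $p\in P$ and let $\dot a$ be a name for a
subset of $\omega$. Take a model $M$ containing $P$, $p$ and $\dot a$, and
put $C_n=\{r\in P\cap M:r\Vdash n\in\dot a\}$. Any $(M,P)$-generic $q\le p$
forces that $\dot a=\{n:\dot G\cap C_n\ne\emptyset\}$. So every subset of
$\omega$ in $V[G]$ is determined by $G$ and a ground model
$\omega$-sequence of countable subsets of $P$. In $V$ there are at most
$\lambda^\omega=\lambda$ such sequences. Thus $2^\omega=\lambda$ in $V[G]$.
\end{proof}

\end{document}
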